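# Soliton Resolution for a Noncommutative Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of all rotationally symmetric finite-energy solutions of the Moyal deformed nonlinear Schrödinger equation, in every even dimension, for an explicit class of interactions. The class contains $\lambda\arctan(Q/\lambda)$ for all $\lambda>0$ and all real polynomials $Q$ vanishing suitably at the origin. Every solution approaches the set of standing waves in operator norm. In six or more dimensions it splits in the energy norm into a free wave and a modulated standing wave. This characterizes the ranges of the wave operators and gives asymptotic completeness for repulsive interactions. No smallness, genericity or spectral assumption is made. The main step is to show, by continuation to complex time and Picard's theorem, that a solution which does not radiate is a standing wave.

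## 1 Introduction

The soliton resolution conjecture predicts that solutions of nonlinear dispersive equations decompose at large times into solitary waves and free radiation. When there are no solitary waves this is asymptotic completeness, proved for repulsive power interactions by Ginibre and Velo [8]. When there are, the conjecture is known for some integrable models and, under symmetry, for some scale invariant equations [6, 10, 13]. For general nonlinear Schrödinger equations, the large-data results of Tao [20] and of Liu and Soffer [17] separate a free wave from a localized remainder, but do not identify the dynamics of the remainder.

The missing step is a rigidity theorem saying that a solution which emits no radiation has a single frequency. Komech and Komech [14] proved such a theorem for a Klein–Gordon field with a point interaction, and Comech [3] treated solutions whose time spectrum is assumed to be compact. These arguments use the Titchmarsh convolution theorem. They do not apply to general Schrödinger solutions, whose time spectrum may be unbounded. We prove a rigidity theorem by a different method, for an interaction that acts throughout space.

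We consider the noncommutative equation in $2d$ space dimensions studied by Durhuus and Gayral [4]. After Weyl quantization it reads
$$i\partial_t\phi=\mathbf\Delta\phi+\theta\,\phi F(\phi^*\phi),\qquad \mathbf\Delta\phi=2\sum_{k=1}^d[a_k^*,[a_k,\phi]].\tag{1}$$
Here $\phi(t)$ is a Hilbert–Schmidt operator on $L^2(\mathbb R^d)$, the $a_k$ are the annihilation operators, and $\theta>0$. Radial functions on $\mathbb R^{2d}$ correspond to functions of $\mathcal N=\sum a_k^*a_k$. Let $\mathcal E$ be the space of such operators with
$$\|\phi\|_{\mathcal E}^2=\|\phi\|_2^2+\|\mathbf\Delta^{1/2}\phi\|_2^2<\infty .$$
Let $\mathcal S$ be the set of $\xi\in\mathcal E$, including $0$, such that $e^{-i\omega t}\xi$ solves (1) for some real $\omega$. We always assume that $F$ is real and smooth on $[0,\infty)$ and that
$$F(x)=O(x^p)\quad(x\to0),\qquad p=2\ \text{ if } d=1,\qquad p=1\ \text{ if } d\ge2.\tag{2}$$

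For polynomial $F$, Durhuus and Gayral constructed wave operators for symmetric scattering data of any size. They observed that the solitons of [5] prevent surjectivity, and asked for a characterization of the ranges. Krueger and Soffer [16] later analysed the linearization about particular solitons, and Koornwinder, Kostenko and Teschl [15] found the sharp decay of the free evolution.

We call $F$ *saturated* if it satisfies (2) and
$$F(x)=\sum_{\zeta\in Z}ic_\zeta\log(1-x/\zeta),\qquad c_{\bar\zeta}=-c_\zeta\in\mathbb R\setminus\{0\},\tag{3}$$
where $Z=\bar Z$ is a finite nonempty subset of $\mathbb C\setminus\mathbb R$. Examples are $\pm\arctan x^p$ and, more generally,
$$F=\lambda\arctan(Q/\lambda),\qquad \lambda>0,$$
where $Q\neq0$ is any real polynomial satisfying (2). As $\lambda\to\infty$ these functions tend to $Q$.

**Theorem 1.** *Let $F$ be saturated and let $\phi$ solve (1) with $\phi(0)\in\mathcal E$. Let $\mathcal L$ be the set of limit points of $\phi(t)$ in operator norm as $t\to+\infty$.*

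*a) In the operator norm, $\mathcal L$ is a nonempty compact connected subset of $\mathcal S$, and $\operatorname{dist}(\phi(t),\mathcal L)\to0$.*

*b) There are $\phi_+\in\mathcal E$ and $\xi(t)\in\mathcal L$ such that*
$$\phi(t)=e^{-it\mathbf\Delta}\phi_++\xi(t)+R(t),$$
*where $\|R(t)\|_{\rm op}\to0$ for all $d$, $\|\mathbf\Delta^{1/2}R(t)\|_2\to0$ for $d\ge2$, and $\|R(t)\|_{\mathcal E}\to0$ for $d\geq3$. In the last case, $\|\xi\|_2^2=\|\phi(0)\|_2^2-\|\phi_+\|_2^2$ for all $\xi\in\mathcal L$.*

The same holds as $t\to-\infty$. For saturated interactions this answers the question about the ranges.

**Theorem 2.** *Let $F$ be saturated and $d\geq1$.*

*a) The wave operators $\Omega_\pm:\mathcal E\to\mathcal E$ exist and are injective. The range of $\Omega_+$ consists exactly of the data for which $\mathcal L=\{0\}$. For all other data, $\mathcal L\subset\mathcal S\setminus\{0\}$.*

*b) The operators $\Omega_\pm$ are bijective if and only if $\mathcal S=\{0\}$. In particular, asymptotic completeness holds in $\mathcal E$ for all $\theta>0$ if $F\ge0$.*

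The proof does not cover a prescribed polynomial $F$, such as the pure cubic interaction. It does give the following by approximation.

**Corollary 3.** *Fix $\theta>0$.*

*a) Theorem 1 holds for a dense $G_\delta$ set of real entire functions $F$ satisfying (2).*

*b) Let $R>0$. Consider the real polynomials $F$ satisfying (2) with $x^{-p}F(x)>0$ on $[0,R^2]$, normed by $\sup_{[0,R^2]}|x^{-p}F|$. For an open dense set of them, all solutions with $\|\phi(0)\|_{\mathcal E}\le R$ scatter.*

We do not claim that $\mathcal L$ lies in a single phase orbit. For $d\ge3$ this follows whenever the standing waves of the given mass form countably many orbits. For another Schrödinger equation, convergence to a fixed profile is known to fail [2].

The idea of the proof is as follows. The eigenvalues $u_n(t)$ of $\phi(t)$ solve a lattice equation. For a non-radiative solution we continue $u_n$ and $v_n(t)=\overline{u_n(\bar t)}$ to a maximal horizontal strip. Absence of radiation makes $u_n$ smoother than $v_n$ near the upper edge. This is impossible at the last site where $u_nv_n$ approaches $Z$. The strip is therefore the whole plane, and $u_nv_n$ is constant by Picard's theorem.

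The principle that complex singularities cause radiation goes back to Segur and Kruskal [19], and was made rigorous for small breathers in [9]. The reduction to non-radiative limits follows the strategy of [14]. Our use of increasing weights is modelled on proofs of the absence of embedded eigenvalues [7]. It is essential that the spectrum is unbounded, since the ordinary discrete Schrödinger equation has localized solutions with two frequencies [11].

Section 2 defines non-radiative solutions. The rigidity theorem is proved in Sections 3 and 4, and the results above are deduced in Section 5.

## 2 Non-radiative solutions

The $n$th eigenspace of $\mathcal N$ has dimension $w_n=\binom{n+d-1}{n}$, and $\phi$ acts on it as a scalar $u_n$. Thus $\|\phi\|_{\rm op}=\|u\|_\infty$ and $\|\phi\|_2^2=\sum w_n|u_n|^2$. Put $A_n=(n+d)w_n$ and $\nabla u_n=u_{n+1}-u_n$. The commutation relations give $\mathbf\Delta=2H$, where
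$$(Hu)_n=(2n+d)u_n-(n+d)u_{n+1}-nu_{n-1},\qquad\langle u,Hu\rangle=\sum A_n|\nabla u_n|^2 .$$
After rescaling time and absorbing $\theta/2$ into $F$, equation (1) becomes
$$(D-H)u=f,\qquad D=i\partial_t,\qquad f_n=V_nu_n,\qquad V_n=F(|u_n|^2).\tag{4}$$

The nonlinearity is locally Lipschitz on $\mathcal E$. The mass and the energy $\langle u,Hu\rangle+\sum w_nG(|u_n|^2)$, where $G(x)=\int_0^xF$, are conserved. Since the mass controls $\|u\|_\infty$ and the potential energy, solutions are global and bounded in $\mathcal E$. Summing $\nabla|u_m|^2$ over $m\ge n$ and using the Cauchy–Schwarz inequality, we get
$$\sup_t|u_n(t)|\lesssim(1+n)^{-\kappa},\qquad\kappa=\tfrac d2-\tfrac14 .\tag{5}$$
As $2p\kappa\ge1$, this gives $V_n=O(1/n)$.

Next we solve the linear equation from infinity. For fixed $n$, define $k_m$ by
$$k_n=0,\qquad k_{n+1}=1/A_n,\qquad (Hk)_m=\omega k_m\quad(m>n),$$
and set $K(n,m;\omega)=w_mk_m$. This is a polynomial in $\omega$. As a function of $n$, it satisfies the recurrence $HK=\omega K$ for $1\le n<m$. Summation by parts gives, for any sequence $u$,
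$$u_n=\sum_{n<m\le R}K(n,m;\omega)\big((\omega-H)u\big)_m+A_R(u_R\nabla k_R-k_R\nabla u_R).\tag{6}$$
Variation of constants gives
$$\partial_\omega K(n,m)=-\sum_{n<l<m}K(n,l)K(l,m).\tag{7}$$
For $a\ge\kappa$ let
$$W_n(a)=\prod_{l=1}^n\Big(1+\frac al\Big),\qquad\beta_n=\frac{(n+d)(n+1)}{n+1+a},$$
$$h_n=3n+d+a+\beta_n=4n+2d+\frac{a(a+1-d)}{n+1+a}.$$
Note that $h_{n+1}\ge h_n+3$ and $W_n(\kappa)\asymp n^\kappa$.

**Lemma 4.** *a) Let $\omega\ge\omega_0>0$, $a\geq\kappa$, $m>n\ge1$ and $h_{n+1}\ge\omega$. Then, with constants depending only on $d$ and $\omega_0$,*
$$m^{1/2}|K(n,m;\omega)|+|\partial_\omega K(n,m;\omega)|\lesssim W_m(a)/W_n(a).$$

*b) For fixed $n$, for $\omega$ in a compact subset of $(0,\infty)$, and for $i=0,1$,*
$$|\partial_\omega^ik_m|+m^{1/2}|\partial_\omega^i\nabla k_m|\lesssim m^{i/2-\kappa}.$$

*Proof.* Set
$$E_m=A_m\big[(m+d)(\nabla k_m)^2+(\omega+d-1)k_m\nabla k_m+\omega k_m^2\big].$$
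Then $E_n=1/w_n$. The recurrence and completion of the square give, respectively,
$$E_m-E_{m-1}=\omega w_mk_m^2,\qquad E_m\ge(m-m_*)\,\omega w_mk_m^2,\tag{8}$$
where $m_*=\frac\omega4-\frac{d+1}2+\frac{(d-1)^2}{4\omega}$. Let $\Gamma_m=W_m(a)^2/(W_n(a)^2w_m)$. This sequence increases because $2a\ge d-1$. We treat three ranges of $m$.

Let $m_0$ be the least integer $\ge\max(n,m_*+1)$. We claim that $E_m\lesssim\Gamma_m$ for $n\le m\le m_0$. This is clear if $m_0=n$ or if $\omega$ is bounded. Otherwise put
$$P_m=(-1)^{m-n-1}K(n,m)W_n(a)/W_m(a),\qquad J_m=(m+1+a)P_{m+1}-\beta_mP_m .$$
Then $J_n=1$ and $J_m-J_{m-1}=(\omega-h_m)P_m$. As long as $4m+2d\le\omega$, the recurrence shows that $k_m$ alternates in sign and increases in modulus. In that range $P_m\ge0$, so $J_m\le1$. There are two cases.

- If $a\ge\omega^{2/3}$, then $\beta_m\le m+d$ gives $P_m\le1/(a+1-d)$. Moreover, $\Gamma_m/\Gamma_{m-1}\ge1+\omega^{-1/3}$.
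- If $a<\omega^{2/3}$, then $h_{n+1}\ge\omega$ forces $n\gtrsim\omega$ and $m_0-n\lesssim\omega^{1/3}$. Moreover, $\beta_m\le m+1+a$ gives $P_{m+1}\le P_m+1/n$.

In both cases $|P_m|\lesssim\omega^{-2/3}$. This persists through the $O(1)$ remaining steps up to $m_0$. The claim follows from $E_m=\Gamma_n+\omega\sum_{n<l\le m}P_l^2\Gamma_l$.

For $m\ge m_0$, (8) shows that $E_m/(m-m_*)$ is nonincreasing. Hence $\omega w_mk_m^2\lesssim\Gamma_m$ for all $m>n$. Let $m_1=\max(n,\lceil C_1\omega\rceil)$, with $C_1$ large. We have proved the bound on $K$ for $m\le m_1$, and also $E_{m_1}\lesssim\omega\Gamma_{m_1}$.

For $m\ge m_1$ put
$$\epsilon_m=\sqrt{\omega/m},\qquad I_m=A_m(\nabla k_m)^2+\omega w_mk_m^2,\qquad B_m=A_m(k_{m+1}^2-k_m^2).$$
The recurrence gives
$$B_m-B_{m-1}=A_m(\nabla k_m)^2+A_{m-1}(\nabla k_{m-1})^2-2\omega w_mk_m^2 .$$
Therefore $\tilde E_m=E_m+B_m/4$ satisfies
$$\tilde E_m=mI_m(1+O(\epsilon_m)),\qquad\tilde E_m-\tilde E_{m-1}=\tfrac12I_m(1+O(\epsilon_m)).$$
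Since $\sum_{m\geq m_1}\epsilon_m/m\lesssim1$, we obtain
$$I_m\lesssim(mm_1)^{-1/2}\,\omega\,\Gamma_{m_1}.\tag{9}$$
Together with $W_m(a)/W_{m_1}(a)\gtrsim(m/m_1)^\kappa$, this completes the bound on $K$. The bound on $\partial_\omega K$ follows from (7).

For $n\ge C_1\omega$, part b) follows from (9) with $m_1=n$ and from (7). For smaller $n$ use the recurrence in $n$. ∎

We use two consequences of Plancherel's theorem. Let $b$ be supported in an interval of bounded length, with $|b|\le M$ and $|b'|\le MT$. First, the convolution kernel $\check b$ of $b(D)$ satisfies
$$\int(1+t^2/T^2)|\check b|^2\,dt\lesssim M^2,\qquad\|\check b\|_{L^1}\lesssim MT^{1/2}.\tag{10}$$
Second, $b(D)$ has norm $O(M)$ on $L^2((1+t^2/T^2)^{\pm1}dt)$.

A componentwise solution of (4) on $\mathbb R$ is called *non-radiative* if it satisfies (5) and, for all $n$ and all $\chi\in C_c^\infty(0,\infty)$,
$$\chi(D)u_n=\sum_{m>n}K(n,m;D)\chi(D)f_m .\tag{11}$$
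By Lemma 4 b) and (10) with $T=\sqrt m$, the terms of this series are uniformly $O(m^{-5/4})$.

**Proposition 5.** *Let $u$ be a solution in $\mathcal E$ and let $t_k\to\infty$. Then a subsequence of $u(t_k+\cdot)$ converges in $\ell^\infty$, locally uniformly in time, to a non-radiative solution that is bounded in $\mathcal E$.*

*Proof.* Convergence to a solution follows from (5) and the Arzelà–Ascoli theorem. Let $Y$ be the difference of the two sides of (11) for $u$. By (6), it is the uniform limit of
$$Y_R=A_R\,\chi(D)\big(\nabla k_R(D)u_R-k_R(D)\nabla u_R\big).$$
For $R_0\le R\le2R_0$, Lemma 4 b) gives
$$\int\frac{|Y_R|^2\,dt}{1+t^2/R_0}\lesssim R_0^{1/2}\int\frac{w_R|u_R|^2+A_R|\nabla u_R|^2}{1+t^2/R_0}\,dt .$$
The average of the right side over $R$ is $O(\sup_t\|u\|_{\mathcal E}^2)$. Fatou's lemma gives $Y\in L^2(\mathbb R)$. Since $Y$ has compact spectrum, $Y(t)\to0$. Dominated convergence now yields (11) for the limit. ∎

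**Theorem 6.** *If $F$ is saturated, every non-radiative solution has the form $e^{-i\omega t}u(0)$ with $\omega\in\mathbb R$.*

## 3 Weighted estimates for large $n$

In this section and the next, $F$ is saturated and $u$ is non-radiative. By (4), each time derivative of $u_n$ is bounded on $\mathbb R$ by a power of $1+n$.

Choose a real even smooth function $\chi$, supported in $[-1,1]$, whose integer translates sum to $1$. For a small $\ell>0$ set
$$\omega_j=j\ell,\qquad\Pi_j=\chi(D/\ell-j),\qquad e_j[g](t)=\sup_{t'}\frac{|\Pi_jg(t')|}{1+\ell|t-t'|}.$$
Writing multipliers on the $j$th block as convolutions, we find, for bounded $y$,
$$e_j[(D-\omega_j)g]\le C_0\ell\,e_j[g],\qquad e_j[e^{yD}g]\asymp e^{y\omega_j}e_j[g].\tag{12}$$
Here $C_0\ge1$ is independent of $\ell$, and $e^{yD}g=g(\cdot+iy)$. We fix $\Lambda=1/100$ and $\ell=\Lambda/(8C_0)$. If $|b|\le M$ and $|b'|\le MT$ for $|\omega-\omega_j|\le2\ell$, with $T\geq1$, then (10) gives
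$$e_j[b(D)g]^2\lesssim M^2T\;\mathcal P_T*e_j[g]^2,\tag{13}$$
where $\mathcal P_T$ is the Poisson kernel of width $T$.

Let $H^s_{\rm ul}$ be the space normed by the supremum of the $H^s$ norms over unit intervals. We use its standard description as a Wiener amalgam space:
$$\|g\|_{H^s_{\rm ul}}^2\asymp\sup_t\sum_j\langle j\rangle^{2s}e_j[g](t)^2,\qquad s\ge0 .\tag{14}$$
In such sums one may replace $e_j[g]$ by $|\Pi_jg|$, whatever the weights, because $e_j[g]^2\lesssim\mathcal P_1*|\Pi_jg|^2$.

Given $\sigma\ge0$, a large integer $N$ and $L\in[0,\infty]$, define for $n\ge N$ and $s\in\{0,1\}$
$$L_j=\min\{L,(|\omega_j|-\Lambda)_+\},\qquad\mu_{n,j}=e^{\sigma L_j}\prod_{N<l\le n}\Big(1+\frac{L_j}{l+\kappa}\Big),$$
$$\|g\|_n^2=\sup_t\sum_j\langle j\rangle^{2s}\mu_{n,j}^2\,e_j[g](t)^2,\qquad|||z|||=\sup_{n\ge N}n^\kappa\|z_n\|_n .$$
These norms are invariant under translation and complex conjugation. If $|j-j'-j''|\le3$, then $L_j\le L_{j'}+L_{j''}+2\Lambda$. Hence $\mu_{n,j}\lesssim n^{2\Lambda}\mu_{n,j'}\mu_{n,j''}$, and Young's inequality gives, uniformly in $N$ and $L$,
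$$\|gg'\|_n\lesssim n^{2\Lambda}\|g\|_n\|g'\|_n\qquad(s=1).\tag{15}$$

**Lemma 7.** *Let $(z,g)$ be obtained from $(u,f)$ by applying a finite linear combination of time translations and derivatives. For large $N$, with constants independent of $N$ and $L$,*
$$|||z|||\lesssim N^\kappa\|z_N\|_N+\sup_{n\ge N,\ |\omega_j|\le\Lambda}n^\kappa\|\Pi_jz_n\|_\infty+N^{-1/8}\sup_{n>N}n^{\kappa+9/10}\|g_n\|_n .$$

*Proof.* Fix $j$ with $|\omega_j|>\Lambda$ and put $a=\kappa+L_j$. Let
$$b_n=\langle j\rangle^sW_n(\kappa)\mu_{n,j}\,e_j[z_n](t),$$
and define $\varphi_n$ in the same way from $g_n$. As a function of $n$, the weight is proportional to $W_n(a)$. The equation $(D-H)z=g$ and (12) give, for $n>N$,
$$M_nb_n+(n+a)(b_n-b_{n-1})+\beta_n(b_n-b_{n+1})\le\varphi_n,\tag{16}$$
where $M_n=|\omega_j-2n-d|-C_0\ell-(n+a)-\beta_n$.

Suppose $\omega_j<-\Lambda$. Since $a\le|\omega_j|+\kappa$, for large $N$ we have
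$$M_n\ge\frac{|\omega_j|(n+1)-a/4}{n+1+a}-C_0\ell\ge\frac\Lambda8 .$$
The sequence $b_n$ grows at most polynomially. For any $C$, the left side of (16) is positive on $(n+n')^C$ if $n'$ is large. Subtracting a small multiple of this sequence, we may apply the maximum principle. It gives $\sup b_n\lesssim b_N+\sup_{n>N}\varphi_n$.

Suppose $\omega_j>\Lambda$, and let $n_1$ be the least $n\ge N$ with $h_n>\omega_j-2$. For $n\ge n_1$, Lemma 4 a) applies on the whole block. Thus (11) and (13) give
$$b_n\lesssim\sum_{m>N}m^{-1/4}\big(\mathcal P_{\sqrt m}*\varphi_m^2\big)^{1/2}=:\Phi .$$
For $N<n<n_1$ we have $M_n=\omega_j-h_n-C_0\ell\ge1$, so the maximum principle applies on this interval.

In both cases
$$\sup_n b_n\lesssim b_N+\Phi+\Big(\sum_{m>N}\varphi_m^2\Big)^{1/2}.$$
Take the $\ell^2$ norm in $j$, and use Minkowski's inequality and $\sum_{m>N}m^{-1/4-9/10}\lesssim N^{-1/8}$. ∎

Write $\Delta_\tau g=g(\cdot+\tau)-g$. Apply the lemma with $s=L=0$ to $z=\tau^{-1}\Delta_\tau u$. Then $|||z|||<\infty$ and $|g_n|\lesssim n^{-1}|z_n|$, so the last term can be absorbed for large $N$. Letting $\tau\to0$ gives
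$$\|u_n\|_{H^1_{\rm ul}}\lesssim(1+n)^{-\kappa}.\tag{17}$$

Let $S_\sigma=\{|\operatorname{Im}t|<\sigma\}$ and $S_0=\mathbb R$. Put $g^*(t)=\overline{g(\bar t)}$ and $v_n=u_n^*$. For $\sigma>0$, let $\mathcal H^s$ consist of the functions that are holomorphic in $S_\sigma$, bounded in each narrower strip, and uniformly bounded in $H^s_{\rm ul}$ on the lines $\operatorname{Im}t=y$ with $0\le y<\sigma$. Only the upper edge of the strip enters this definition.

**Proposition 8.** *Let $\sigma\geq0$. Suppose that, for large $n$, $u_n$ is holomorphic in $S_\sigma$ if $\sigma>0$, and is $O(n^{-\kappa})$ in $H^1_{\rm ul}$ uniformly on the horizontal lines in $S_\sigma$.*

*a) For every sufficiently large $n_0$ there is a decomposition $u_n=\psi_n+r_n$ with $\psi_n=0$ for $n<n_0$. Here $\psi_n$ is holomorphic and $O(n^{-\kappa})$ in $S_{\sigma+1/4}$, and $r_n=O(e^{-n/4})$ in $S_\sigma$. Moreover,*
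$$\gamma_n:=(H\psi)_n+F(\psi_n\psi_n^*)\psi_n-D\psi_n=O(e^{-n/8})\quad\text{in }S_{\sigma+1/8}.$$

*b) Let $\sigma>0$ and let $N$ be sufficiently large. Then, for every real $s\ge1$,*
$$u_N,v_N\in\mathcal H^s\quad\Longrightarrow\quad u_N,u_{N+1}\in\mathcal H^{s+4/5}.$$

*Proof.* We use the norms $\|\cdot\|_n$ with Sobolev index $1$. Let $\mathcal A(L)=|||u|||$. By (12) and (14), both $\mathcal A(0)$ and $N^\kappa\|u_N\|_N$ are bounded independently of $N$ and $L$.

Expand $f_n$ in powers of $u_n$ and $\bar u_n$ and apply (15). If $N^{2\Lambda-\kappa}\mathcal A(L)$ is small, this gives
$$\|f_n\|_n\lesssim\mathcal A(L)^{2p+1}n^{-\kappa-1+8\Lambda}.$$
Replacing $L$ by $L+\ell$ multiplies the weights by $O(n^\ell)$, and $8\Lambda+\ell<1/10$. Lemma 7 therefore yields
$$\mathcal A(L+\ell)\le C+CN^{-1/8}\mathcal A(L)^{2p+1}.$$
For large $N$, induction bounds $\mathcal A(L)$ uniformly, and so $\mathcal A(\infty)\lesssim1$. From now on $L=\infty$.

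a) For large $n$ and $0\le x\le n$,
$$\sum_{N<l<n}\log\Big(1+\frac x{l+\kappa}\Big)\ge\frac{x(n-1-N)}{2n+\kappa}\ge\frac x3 .$$
Put $\psi_n=\sum_{|\omega_j|\le n}\Pi_ju_n$ for $n\ge n_0$. The bound on $\mathcal A(\infty)$ and (12) show that $\psi_n$ and $D\psi_n$ are $O(n^{-\kappa})$ in $S_{\sigma+1/4}$. For $|\omega_j|>n$ we have $\mu_{n,j}\gtrsim e^{\sigma|\omega_j|+n/3}|\omega_j|/n$. Hence $|r_n|+|Dr_n|/n\lesssim e^{-n/3}$ in $S_\sigma$. It follows that $\gamma_n$ is $O(ne^{-n/3})$ in $S_\sigma$ and $O(n)$ in $S_{\sigma+1/4}$. The three lines theorem gives the assertion.

b) Let $i\geq0$ be an integer and let $\alpha\in[0,1]$, with $1+i+\alpha\le s$. Assume that $|||D^lu|||<\infty$ for $l\le i$. For $0<\tau<1$ put
$$z=\tau^{-\alpha}\Delta_\tau D^iu,\qquad g=\tau^{-\alpha}\Delta_\tau D^if .$$
In $g_n$, the coefficients of $z_n$ and $\bar z_n$ are first derivatives of the nonlinearity, or averages of them. All other terms are controlled by derivatives of $u_n$ of order at most $i$. Thus (15) gives
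$$n^{\kappa+9/10}\|g_n\|_n\le C|||z|||+C_i,$$
with $C$ independent of $i$, $\tau$ and $N$. The norm $|||z|||$ is finite, and $\|z_N\|_N$ is bounded in $\tau$ by hypothesis. Lemma 7 bounds $|||z|||$ uniformly in $\tau$, for $N$ above a threshold that does not depend on $s$. The case $\alpha=1$ advances the induction on $i$, so we may take $1+i+\alpha=s$.

Now let $\omega_j$ be large and positive, and use the notation of Lemma 7. We have $a\ge\omega_j$. Solving the equation for $z_{n-1}$ gives, for $N<n\le\omega_j/4$,
$$(n+a)b_{n-1}\le(\omega_j-2n-d+1)b_n+\beta_nb_{n+1}+\varphi_n .$$
Since $\beta_n\le n+d$, this implies
$$b_{n-1}\le(1-n/\omega_j)\max(b_n,b_{n+1})+\varphi_n/\omega_j .$$
All the $b_n$ are bounded. Iterating down from $n=\lfloor\omega_j/4\rfloor$, we get
$$\omega_j^{7/8}\max(b_N,b_{N+1})\lesssim\sum_{n>N}n^{-1/8}\varphi_n+e^{-c\omega_j}.$$
The right side is bounded in $\ell^2_j$, because $\frac18+\frac9{10}>1$. Negative frequencies are exponentially small on the upper half of the strip. Hence $z_N$ and $z_{N+1}$ are bounded in $\mathcal H^{15/8}$, uniformly in $\tau$. The local embedding $B^{s+7/8}_{2,\infty}\subset H^{s+4/5}$ completes the proof. ∎

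## 4 Continuation to complex time

Put $\rho_n=u_nv_n$. Call $\sigma\ge0$ *regular* if the following hold:

- each $u_n$ is holomorphic in $S_\sigma$, when $\sigma>0$;
- the bound (17) holds uniformly on the horizontal lines in $S_\sigma$;
- each set $\rho_n(S_\sigma)$ has positive distance from $Z$.

By (17), $0$ is regular. For regular $\sigma$, formula (3) continues $V_n=F(\rho_n)$ to $S_\sigma$, and there
$$Du=Hu+Vu,\qquad-Dv=Hv+Vv,\qquad D\rho_n=v_n(Hu)_n-u_n(Hv)_n .\tag{18}$$

**Lemma 9.** *If $\sigma$ is regular, so is some larger number.*

*Proof.* With the decomposition of Proposition 8 a),
$$Dr_n=(Hr)_n+\big[V_nu_n-F(\psi_n\psi_n^*)\psi_n\big]+\gamma_n .\tag{19}$$
Regard (19) and its reflection as a system for $(r,r^*)$ in the spaces $X_\vartheta$ with norms $\sup_ne^{\vartheta n}(|r_n|+|r_n^*|)$, for $\frac1{16}\le\vartheta\le\frac18$.

We use the abstract Cauchy–Kowalewski theorem [18] in the following form. Suppose that the vector field is holomorphic from a fixed neighbourhood of the initial point in $\mathbb C\times X_\vartheta$ to $X_{\vartheta'}$ for all $\vartheta'<\vartheta$, with size and Lipschitz constant at most $C/(\vartheta-\vartheta')$. Then there is a holomorphic solution in $X_{1/16}$ on a disc whose radius depends only on these bounds. The solution is unique, also for real time.

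Fix $t_0\in S_\sigma$, and at site $n$ use the branch of $F$ determined by $V_n(t_0)$. The values $\rho_n(t_0)$ are bounded and uniformly separated from $Z$. The $V_n$ are uniformly bounded: for large $n$ because $\rho_n$ is small, and for the others because $DV_n=F'(\rho_n)D\rho_n$ is bounded. So the bracket in (19) is holomorphic, bounded and Lipschitz in each $X_\vartheta$, on a neighbourhood of size independent of $t_0$. Also $\|H\|_{X_\vartheta\to X_{\vartheta'}}\lesssim(\vartheta-\vartheta')^{-1}$.

We obtain extensions to discs of a fixed radius about all points of $S_\sigma$. Two such discs that overlap do so within $S_\sigma$ as well, so the extensions agree. On a slightly smaller strip, Cauchy's estimates give (17) and keep $\rho_n$ away from $Z$. ∎

**Lemma 10.** *If $0<\sigma_0<\infty$ and all $\sigma<\sigma_0$ are regular, then $\sigma_0$ is regular.*

*Proof.* Write $S=S_{\sigma_0}$, $t=x+iy$ and $\delta=\sigma_0-|y|$.

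Let $g$ be holomorphic in the unit disc and omit $0$ and $1$, with $R^{-1}\le|g(0)|\le R$. Schottky's theorem [1], applied to $g$ and $1/g$, gives $\big|\log|g(z)|\big|\le C_R/(1-|z|)$. Integrating the gradient estimate for harmonic functions, we get a bound of the same form for $\log g(z)-\log g(0)$. Apply this to $(\rho_n-\zeta)/(\bar\zeta-\zeta)$, for $\zeta\in Z$, on discs of radius $\sigma_0$ centred on $\mathbb R$. We obtain
$$|V_n|\le C/\delta\quad\text{in }S,\ \text{for all }n.\tag{20}$$

*Step 1. Large $n$.* Let $\sigma_1=\sigma_0-\varepsilon$ with $\varepsilon<1/8$ small, and use Proposition 8 a) at $\sigma_1$. Fix $\eta>0$ with $8\eta^2<\min_Z|\zeta|$. Choose $n_0$ so large that, for $n\ge n_0$, $|\psi_n|\le\eta$ in $S$ and $|r_n|\le\eta$ in $S_{\sigma_1}$. Schottky's theorem on discs of radius $\varepsilon$ centred on $\partial S_{\sigma_1}$ improves (20) to
$$|V_n|\le C\varepsilon/\delta\qquad(n\ge n_0,\ \delta\le\varepsilon),$$
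with $C$ independent of $\varepsilon$.

Let $\nu_n(y)=\sup_{|\operatorname{Im}t|\le y}|r_n(t)|$ for $\sigma_1\le y<\sigma_0$. If $n\ge n_0$ and $\nu_n\le\eta$, the bracket in (19) is $O(\nu_n)$. In all other cases it is at most $(2|V_n|+C)\nu_n$. Integration along vertical lines gives
$$\nu_n(y)\le C'e^{-n/8}+\int_{\sigma_1}^y\Big[C(n+1)\sum_{|l-n|\le1}\nu_l+\frac{c_n}\delta\,\nu_n\Big]dy' .\tag{21}$$
Here $C$ is independent of $\varepsilon$, and $c_n\le A$ for a constant $A\ge1$. For small $\varepsilon$ and $n\ge n_0$ we have $c_n\le1/4$, and the last term can be omitted as long as $\nu_n\le\eta$.

Let $\vartheta(y)=\frac18-3eC(y-\sigma_1)$, and take $\varepsilon$ so small that $\vartheta\ge\frac1{16}$. For large $C''$ and any $\epsilon>0$, the function
$$\delta^{-A}\big(C''e^{-\vartheta(n+1)}+\epsilon\,e^{(1-\vartheta)(n+1)}\big)$$
is a strict supersolution of (21). On each narrower strip $\nu_n$ is bounded in $n$, so comparison applies. Letting $\epsilon\to0$, we get
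$$\nu_n\lesssim\delta^{-A}e^{-n/16}.\tag{22}$$

Suppose that $\nu_n\lesssim\delta^{-B}e^{-cn}$ for $n\ge n'\geq n_0$. Insert this into the sum in (21), and apply Gronwall's inequality with $c_n\le1/4$. For $n>n'$ we obtain the same bound with $B$ replaced by $\max(B-1,\frac12)$ and a smaller $c>0$. After finitely many steps, $B=\frac12$.

For large $n$, (21) now gives $\nu_n\lesssim e^{-cn}$ as long as $\nu_n\le\eta$. By continuity this bound holds for all $y<\sigma_0$. By (19), $Dr_n$ is exponentially small as well. Thus the hypothesis of Proposition 8 holds at $\sigma_0$.

*Step 2. Every $u_n$ is bounded in $S$.* Choose $n_2$ such that $u_n$ is bounded for $n\ge n_2$, and put $X=1+\sum_{n<n_2}(|u_n|+|v_n|)$. On holomorphic functions $\partial_y=D$. Since the $c_\zeta$ in (3) are real, (18) gives
$$|\partial_y\log X|\lesssim1+\sum_{n<n_2}|\operatorname{Re}V_n|\lesssim1+\sum_g|\operatorname{Im}g|,\tag{23}$$
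where $g$ runs over the functions $\log(1-\rho_n/\zeta)$ with $n<n_2$ and $\zeta\in Z$.

For $\sigma_0/2\le\sigma<\sigma_0$ let
$$T(\sigma)=1+\sup_x\int_x^{x+1}\log X(x'+i\sigma)\,dx' .$$
Each $g$ is bounded on $\mathbb R$, and $\operatorname{Re}g\le2\log X+C$. Poisson's formula for $S_\sigma$, evaluated on $\mathbb R$, shows that the integral of $|\operatorname{Re}g|$ over any unit interval of $\partial S_\sigma$ is $O(T(\sigma))$. For $0\le y<\sigma$, the conjugate Poisson formula gives
$$|\operatorname{Im}g(x+iy)|\lesssim1+\sum_\pm\int e^{-c|x'|}\Big(1+\frac{|x'|}{x'^2+(\sigma-y)^2}\Big)|\operatorname{Re}g(x+x'\pm i\sigma)|\,dx' .\tag{24}$$

We use (24) twice. First take $\sigma=(y+\sigma_0)/2$ and integrate over a unit interval in $x$. By (22), $T(\sigma)\lesssim\log(2+1/\delta)$, so the result is $O(\log^2(2+1/\delta))$. This is integrable in $y$, and (23) shows that $T$ is bounded.

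Next fix $x$ and integrate (24) over $0<y<\sigma$. Since
$$\int_0^\sigma\frac{|x'|\,dy}{x'^2+(\sigma-y)^2}\le\frac\pi2,$$
inequality (23) gives $\log X(x+i\sigma)\lesssim T(\sigma)\lesssim1$. Thus all $u_n$ and $v_n$ are bounded. By (18), each $\rho_n$ is Lipschitz in $S$.

*Step 3. Each $\rho_n$ stays away from $Z$.* Otherwise, by Step 1, there is a largest index $k$ for which this fails. We claim that, for $0\le r<1$,
$$u_k,v_k\in\mathcal H^r\quad\Longrightarrow\quad u_k\in\mathcal H^{r+4/5}.\tag{25}$$

For $n>k$, the function $V_n$ is bounded, so $u_n$ and $v_n$ are Lipschitz. On intervals of a fixed length, $V_n$ is a holomorphic function of $\rho_n$ with uniform bounds. Recall that $H^s_{\rm ul}\cap L^\infty$ is stable under smooth functions. Hence $u_n,v_n\in\mathcal H^s$ implies $V_nu_n,V_nv_n\in\mathcal H^s$. Induction on $i$ in (18) now gives $u_n,v_n\in\mathcal H^{r+i}$ for all $n\ge k+i$. In particular,
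$$u_n,\,v_n,\,f_n\in\mathcal H^{r+n-k}\qquad(n>k).$$
For a large $N>k$, Proposition 8 b) gives $u_N,u_{N+1}\in\mathcal H^{r+N-k+4/5}$. The identity
$$nu_{n-1}=(2n+d-D)u_n-(n+d)u_{n+1}+f_n$$
loses one derivative at each step. Using it for $n=N,\dots,k+1$ proves (25).

Next we show that, for small real $\tau$,
$$|\Delta_\tau v_k|\lesssim|\tau|+|\Delta_\tau u_k|\quad\text{in }S.\tag{26}$$
Let $c=\frac12\min_Z|\zeta|$. If $\operatorname{dist}(\rho_k(t),Z)<c$, then $|u_k(t)|\gtrsim1$, and (26) follows from
$$u_k\Delta_\tau v_k=\Delta_\tau\rho_k-v_k(\cdot+\tau)\Delta_\tau u_k .$$
Otherwise $\rho_k$ stays at distance at least $c/2$ from $Z$ on the intersection of $S$ with a disc of fixed radius about $t$. There $V_k$ is uniformly Lipschitz, and hence bounded by (20). So $v_k$ is uniformly Lipschitz there, and (26) holds again.

By (25) with $r=0$, we have $u_k\in\mathcal H^{4/5}$. By (26), also $v_k\in\mathcal H^{4/5}$. A second use of (25) gives $u_k\in\mathcal H^{8/5}$. Since $8/5>3/2$, the derivative $Du_k$ is bounded in the upper half of $S$. So is
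$$V_k\rho_k=v_k\big(Du_k-(Hu)_k\big).$$
But $\operatorname{Im}V_k=\sum c_\zeta\log|1-\rho_k/\zeta|$ becomes infinite as $\rho_k$ approaches $Z$. Thus $\rho_k$ stays away from $Z$ in the upper half of $S$, and by symmetry in all of $S$. This contradicts the choice of $k$.

All the $V_n$, and hence all the $Du_n$, are now bounded in $S$. Together with Step 1, this shows that $\sigma_0$ is regular. ∎

*Proof of Theorem 6.* By Lemmas 9 and 10, every $\sigma$ is regular. Thus $\rho_n$ is entire and omits the two values $\zeta$ and $\bar\zeta$. By Picard's theorem it is constant, so $|u_n|$ and $V_n$ do not depend on real $t$.

If $u_0=0$, the recurrence (4) gives $u=0$. Otherwise $D\rho_0=0$ shows that $u_1/u_0$ is real. It has constant modulus, so it is constant. The equation at $n=0$ gives $Du_0=\omega u_0$ with $\omega$ real. By the recurrence, each $u_n$ is a constant multiple of $u_0$. ∎

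## 5 Asymptotic behaviour and wave operators

The operator $H$ has purely absolutely continuous spectrum, and by [15]
$$\|e^{-itH}\|_{\ell^1(w)\to\ell^\infty}=(1+t^2)^{-d/2}.\tag{27}$$
Let $H'$ be the operator $H$ with $d$ replaced by $d+1$. It acts in $\ell^2(A)$ and obeys (27) with $d+1$, up to a constant. Direct computation gives $\nabla H=H'\nabla$. We also have
$$|\nabla f_n|\lesssim(|u_n|+|u_{n+1}|)^{2p}|\nabla u_n|.\tag{28}$$
By (5), $n|u_n|^{4p-2}\lesssim n^{-1/2}$. It follows that $f(t)$ and $\nabla f(t)$ are bounded in $\ell^1(w)$ and $\ell^1(A)$ respectively, with tails that tend to zero uniformly in $t$.

*Proof of Theorem 1.* The orbit is continuous and, by (5), precompact in $\ell^\infty$. Its limit set is therefore nonempty, compact, connected and attracting. It lies in $\mathcal S$ by Proposition 5 and Theorem 6. This proves a).

If $g$ has finite support, then
$$|\partial_t\langle Hg,e^{itH}u(t)\rangle|=|\langle e^{-itH'}\nabla g,\nabla f(t)\rangle_{\ell^2(A)}|\lesssim\langle t\rangle^{-d-1}.$$
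The vectors $Hg$ are dense in $\ell^2(w)$. Hence $e^{itH}u(t)$ has a weak limit $u_+$ in $\mathcal E$. By (27) and density, $\|e^{-itH}u_+\|_\infty\to0$.

For strong convergence we use the double Duhamel argument of Tao [20]. Put $\tilde u(t)=u(t)-e^{-itH}u_+$. In the weak sense,
$$\tilde u(t)=i\int_t^\infty e^{-i(t-s)H}f(s)\,ds=e^{-itH}(u(0)-u_+)-i\int_0^te^{-i(t-s')H}f(s')\,ds' .$$
Pair the two expressions. Since $e^{itH}\tilde u(t)$ tends weakly to zero,
$$\|\tilde u(t)\|_2^2=o(1)-\int_{-t}^0\int_0^\infty\langle f(t+s),e^{-i(s-s')H}f(t+s')\rangle\,ds\,ds' .$$
The integrand is $O(\langle s-s'\rangle^{-d})$, which is integrable for $d\ge3$.

Suppose that $u(t_k+\cdot)$ tends to the standing wave $U$. Then $e^{itH}U(t)$ tends weakly to zero as $t\to\pm\infty$. So $\|U(0)\|_2^2$ is given by the corresponding double integral for $U$, over $s'<0<s$. Dominated convergence yields $\|\tilde u(t_k)\|_2\to\|U(0)\|_2$. The weak convergence $\tilde u(t_k)\rightharpoonup U(0)$ is therefore strong.

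The same argument applies to $\nabla u$ and $H'$ when $d+1\ge3$. Every sequence $t_k\to\infty$ has such a subsequence, so the distance from $\tilde u(t)$ to $\mathcal L$ tends to zero in the stated norms. The mass identity follows from conservation of mass and the weak convergence to $u_+$. ∎

*Proof of Theorem 2.* Let $q=2+2/d$. By (27) and [12], on any interval starting at $T$,
$$\|u\|_{L^\infty\ell^2}+\|u\|_{L^q\ell^q}\lesssim\|u(T)\|_2+\|f\|_{L^{q'}\ell^{q'}},\qquad \|f\|_{L^{q'}\ell^{q'}}\lesssim\|u\|_{L^\infty\ell^\infty}^{2p-2/d}\|u\|_{L^q\ell^q}^{q-1}.$$
Since $2p>2/d$, a continuity argument gives $\eta>0$, depending on the mass, with the following property:
$$\limsup_{t\to\infty}\|u(t)\|_\infty<\eta\quad\Longrightarrow\quad u\in L^q([0,\infty);\ell^q).\tag{29}$$
In that case $u$ scatters in $\ell^2(w)$. Since $n|u_n|^{2p}\lesssim1$, the coefficient in (28) then belongs to $L^{d+2}\ell^{d+2}(A)$. The Strichartz estimate for $H'$ gives scattering of $\nabla u$, so $u$ scatters in $\mathcal E$.

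Conversely, let $u_+\in\mathcal E$. For large $T$, the same estimates show that Picard iteration from $t=+\infty$ is bounded in $L^\infty([T,\infty);\mathcal E)$ and contracts in $L^q\ell^q$. This constructs a solution scattering to $u_+$. It is unique, because any scattering solution satisfies (29). Thus $\Omega_+$ exists and is injective, and its range is the set of data with $\mathcal L=\{0\}$.

Applying (29) to standing waves shows that $0$ is isolated among those of bounded mass. Since $\mathcal L$ is connected, a) follows. The first assertion of b) is then immediate.

Finally, let $F\ge0$ and suppose that $e^{-i\omega t}\xi$ is a solution with $0\ne\xi\in\mathcal E$. Pairing the equation with $\xi$ gives $\omega>0$. The solution is periodic, so it is non-radiative by Proposition 5. By (11) and Lemma 4 a) with $a=\kappa$, for large $n$,
$$n^\kappa|\xi_n|\lesssim\sum_{m>n}m^{-3/2}\,m^\kappa|\xi_m| .$$
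Hence $\xi_n=0$ for large $n$. The recurrence gives $\xi=0$, a contradiction. ∎

*Proof of Corollary 3.* The assumption (3) entered the last two proofs only through Theorem 6. We also use the following compactness property. Suppose that $x^{-p}F_k\to x^{-p}F$ uniformly on the relevant range. Then non-radiative solutions for the $F_k$, with a common bound (5), have a subsequence converging to a non-radiative solution for $F$. This follows from the Arzelà–Ascoli theorem and dominated convergence in (11).

a) Let $\mathcal O_m$ be the set of $F$ such that every non-radiative solution with $|u_n|\le m(1+n)^{-\kappa}$ satisfies $|D\rho_n(0)|<1/m$ for $n\le m$. By compactness, $\mathcal O_m$ is open for the seminorm $\sup_{[0,m^2]}|x^{-p}F|$. It contains $\lambda\arctan(Q/\lambda)$, and so, for large $\lambda$, the Taylor polynomials of this function of high degree. These approximate $Q$ on any given disc. Thus the entire functions in $\mathcal O_m$ form an open dense set. For $F\in\bigcap_m\mathcal O_m$, translation invariance in time shows that all $\rho_n$ are constant, and the conclusion of Theorem 6 follows.

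b) Let $Q$ be one of the polynomials considered, and put $F=\lambda\arctan(Q/\lambda)$. Suppose that $F_k\to F$ and that each $F_k$ has a non-scattering solution with initial norm at most $R$. By (29) and Proposition 5, there are non-radiative solutions $U^k$, uniformly bounded in $\mathcal E$, with $\|U^k(0)\|_\infty\ge\eta$ for a fixed $\eta>0$. A subsequence converges to a nonzero standing wave for $F$ of mass at most $R^2$. This is impossible, because $F\ge0$ on $[0,R^2]$. So scattering holds in a neighbourhood of $F$. Letting $\lambda\to\infty$ and using the Weierstrass theorem proves b). ∎

**Remark.** Both alternatives in Theorem 2 a) occur. Small data scatter by (29). If $\int_0^xF<0$ for some $x$ and $\theta$ is large, then $\sqrt x\,|0\rangle\langle0|$ has negative energy. By (5), the potential energy is weakly continuous on $\mathcal E$. The energy therefore has a minimizer subject to $\|\phi\|_2^2\le x$, and this is a nonzero standing wave.

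## References

[1] Ahlfors L.V., An extension of Schwarz's lemma, *Trans. Amer. Math. Soc.* **43** (1938), 359–364.

[2] Chung P., Han D., Shape oscillations and fixed-profile decompositions for the three-dimensional focusing energy-critical nonlinear Schrödinger equation, arXiv:2612.50874.

[3] Comech A., Solutions with compact time spectrum to nonlinear Klein–Gordon and Schrödinger equations and the Titchmarsh theorem for partial convolution, *Arnold Math. J.* **5** (2019), arXiv:1810.09047.

[4] Durhuus B., Gayral V., The scattering problem for a noncommutative nonlinear Schrödinger equation, *SIGMA* **6** (2010), 046.

[5] Durhuus B., Jonsson T., Nest R., The existence and stability of noncommutative scalar solitons, *Comm. Math. Phys.* **233** (2003), 49–78.

[6] Duyckaerts T., Kenig C., Merle F., Classification of radial solutions of the focusing, energy-critical wave equation, *Camb. J. Math.* **1** (2013), 75–144.

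[7] Froese R., Herbst I., Exponential bounds and absence of positive eigenvalues for $N$-body Schrödinger operators, *Comm. Math. Phys.* **87** (1982), 429–447.

[8] Ginibre J., Velo G., Time decay of finite energy solutions of the nonlinear Klein–Gordon and Schrödinger equations, *Ann. Inst. H. Poincaré Phys. Théor.* **43** (1985), 399–442.

[9] Gomide O.M.L., Guardia M., Seara T.M., Zeng C., On small breathers of nonlinear Klein–Gordon equations via exponentially small homoclinic splitting, arXiv:2107.14566.

[10] Jendrej J., Lawrie A., Soliton resolution for the energy-critical nonlinear wave equation in the radial case, *Ann. PDE* **9** (2023).

[11] Johansson M., Aubry S., Existence and stability of quasiperiodic breathers in the discrete nonlinear Schrödinger equation, *Nonlinearity* **10** (1997), 1151–1178.

[12] Keel M., Tao T., Endpoint Strichartz estimates, *Amer. J. Math.* **120** (1998), 955–980.

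[13] Kim K., Kwon S., Oh S.-J., Soliton resolution for equivariant self-dual Chern–Simons–Schrödinger equation in weighted Sobolev class, arXiv:2202.07314.

[14] Komech A.I., Komech A.A., Global attractor for a nonlinear oscillator coupled to the Klein–Gordon field, *Arch. Ration. Mech. Anal.* **185** (2007), 105–142; see also arXiv:0711.0041.

[15] Koornwinder T., Kostenko A., Teschl G., Jacobi polynomials, Bernstein-type inequalities and dispersion estimates for the discrete Laguerre operator, *Adv. Math.* **333** (2018), 796–821.

[16] Krueger A.J., Soffer A., Dynamics of noncommutative solitons I, II, arXiv:1411.4298, arXiv:1411.5859.

[17] Liu B., Soffer A., The large time asymptotics of nonlinear multichannel Schrödinger equations, arXiv:2501.07732.

[18] Nirenberg L., An abstract form of the nonlinear Cauchy–Kowalewski theorem, *J. Differential Geom.* **6** (1972), 561–576; Nishida T., A note on a theorem of Nirenberg, *ibid.* **12** (1977), 629–633.

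[19] Segur H., Kruskal M.D., Nonexistence of small-amplitude breather solutions in $\phi^4$ theory, *Phys. Rev. Lett.* **58** (1987), 747–750.

[20] Tao T., A (concentration-)compact attractor for high-dimensional non-linear Schrödinger equations, *Dyn. Partial Differ. Equ.* **4** (2007), 1–53.
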